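\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Lipschitz Functions of Negatively Dependent Variables: \\ the Optimal Constant, and a Counterexample to Mossel's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garbe and Vondr\'ak proved the tail bound $e^{-t^2/2n}$ for $1$-Lipschitz functions of $n$ binary variables under {\em negative regression}. We find the optimal constant. The variance is at most $n/2$, and the tail is at most $e^{-(1-o(1))t^2/n}$ for $t=o(n)$. For homogeneous or strong Rayleigh measures, the tail is at most $e^{-t^2/n}$ for every $t$. We also disprove Mossel's conjecture that {\em negative association} implies a bound of this kind: a monotone $1$-Lipschitz function of negatively associated bits can have variance $\Omega(n^2)$.
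\end{abstract}

\section{Introduction}

We ask how much of McDiarmid's inequality survives when independence is replaced by negative dependence. Garbe and Vondr\'ak \cite{GV} showed that under negative regression, a $1$-Lipschitz function\footnote{That is, changing one coordinate changes the value by at most $1$.} on $\{0,1\}^n$ exceeds its mean by $t$ with probability at most $e^{-t^2/2n}$. They left two questions. Can the exponent be doubled? Does a similar bound hold under negative association?

We show that the exponent can be doubled, up to a relative error that vanishes with $t/n$, and that this is best possible. The proof also gives dimension-free Chernoff bounds for monotone submodular functions. The answer to the second question is no. Under negative association, the trivial bound $O(n)$ on the fluctuations is the true order.

\subsection{Prior work}

Linear functions obey Chernoff--Hoeffding bounds under all the notions of negative dependence considered here \cite{PS,DR}. Mossel's conjecture, recorded by Pemantle and Peres \cite[Section 1.2]{PP}, asks for a bound $c_0e^{-ct^2/n}$ for $1$-Lipschitz functions of negatively associated bits. Pemantle and Peres observed that $c\le1$ is necessary and suggested that $c=1$ might be the truth. They obtained $c=1/8$ for strong Rayleigh measures, and $c=1/4$ for homogeneous measures with the stochastic covering property. Garbe and Vondr\'ak \cite{GV}, repairing an argument of Dubhashi and Ranjan \cite{DR}, obtained $c=1/2$ under negative regression, and $c=2$ for monotone functions. These are the best constants for negative regression that we know of.

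Under the stronger hypothesis of stochastic covering, Hermon and Salez \cite{HS} proved a modified log-Sobolev inequality. Under the same hypothesis, Adamczak and Polaczyk \cite{AP} proved the bound $\exp(-t^2/(8\sum c_i^2))$ for functions with Lipschitz constant $c_i$ in coordinate $i$. Eldan and Shamir \cite{ES} bounded the variance by $O(n^{2-c})$ for Rayleigh measures.

For monotone submodular functions, Duppala, Li, Luque, Srinivasan and Valieva \cite{DLLSV} proved a dimension-free bound under either negative regression or negative association, partially answering a question of Qiu and Singla \cite{QS}. Their bound covers the lower tail only, and it is centered at the mean for independent variables with the same marginals.

\paragraph{Organization.}
Section~\ref{sec:def} contains the definitions. The bounds under negative regression are in Section~\ref{sec:NR}. The counterexample is in Section~\ref{sec:NA}, which can be read independently. Section~\ref{sec:end} describes what remains open.

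\section{Notions of negative dependence}
\label{sec:def}

Let $X=(X_1,\ldots,X_n)$ have law $\mu$ on $\{0,1\}^n$, and write $X_I=(X_i)_{i\in I}$. We call $\mu$ {\em homogeneous} if $\sum X_i$ is constant.

\paragraph{Negative Association.}
This requires $\Cov[g(X_I),h(X_J)]\le0$ whenever $I,J$ are disjoint and $g,h$ are non-decreasing.

\paragraph{Negative Regression.}
This requires $\E[g(X_I)\mid X_J=a]\ge\E[g(X_I)\mid X_J=b]$ whenever $I,J$ are disjoint, $g$ is non-decreasing, and $a\le b$ both have positive probability. The property is preserved by conditioning on the values of some coordinates, which we then keep as constants. It is also preserved by complementing all coordinates. Taking $J=\{i\}$ and splitting off one factor at a time gives
\begin{equation}\label{eq:prod}
\E\, e^{\sum a_iX_i}\le\prod_i\E\, e^{a_iX_i}\qquad\text{if all $a_i\ge0$ or all $a_i\le0$.}
\end{equation}

\paragraph{The Strong Rayleigh Property.}
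This requires $\E\prod z_i^{X_i}\ne0$ whenever all $z_i$ lie in the open upper half-plane. It implies both properties above, and it is preserved when $\mu$ is reweighted by $e^{\sum a_ix_i}$ for any real $a_i$ \cite{BBL,PP}.

\section{Concentration under negative regression}
\label{sec:NR}

Write $\partial_if(x)=f(x^{i\to1})-f(x^{i\to0})$, where $x^{i\to b}$ is $x$ with coordinate $i$ set to $b$. We allow a different Lipschitz constant in each coordinate. The setting of \cite{GV} is $c_i=1$ and $V=n$.

\begin{theorem}\label{thm:NR}
Let $X$ satisfy negative regression. Let $f:\{0,1\}^n\to\RR$ satisfy $|\partial_if|\le c_i$, where $0<c_i\le1$, and put $V=\sum c_i^2$.
\begin{enumerate}
\item[(a)] $\Var[f(X)]\le V/2$.
\item[(b)] If $t=\delta V$ with $0<\delta\le1/2$, then
$$\Pr[f(X)\ge\E f+t]\le\exp\Big(-\Big(1-36\,\delta\log\frac2\delta\Big)\frac{t^2}{V}\Big).$$
\item[(c)] If $\sum c_iX_i$ is constant, or if $X$ is strong Rayleigh, then for all $t>0$,
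$$\Pr[f(X)\ge\E f+t]\le e^{-t^2/V}.$$
\end{enumerate}
The same bounds hold for the lower tail.
\end{theorem}

The example of \cite{PP} shows that the leading constants are optimal. Take $n/2$ independent fair bits $Y_j$ and their complements $Y_j'$. This measure is homogeneous and strong Rayleigh. The function $\sum(Y_j-Y_j')$ has variance $n/2$, and its tail is $e^{-(1+o(1))t^2/n}$ for $\sqrt n\ll t\ll n$. When the measure is both homogeneous and strong Rayleigh and all $c_i=1$, part (c) can also be deduced from the entropy contraction of Cryan, Guo and Mousa \cite{CGM}.

Our second result has no dependence on $n$. Its hypothesis holds for every non-negative submodular function with marginal values in $[0,1]$; see \cite{Von}.

\begin{theorem}\label{thm:SB}
Let $X$ satisfy negative regression. Suppose that $0\le\partial_if\le1$ and $\sum_ix_i\partial_if(x)\le f(x)$ for all $x$. Then $\E e^{\lambda f(X)}\le\exp((e^\lambda-1)\E f)$ for all $\lambda\in\RR$. Consequently, for $\delta>0$,
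$$\Pr[f(X)\ge(1+\delta)\E f]\le\Big(\frac{e^\delta}{(1+\delta)^{1+\delta}}\Big)^{\E f},\qquad
\Pr[f(X)\le(1-\delta)\E f]\le e^{-\delta^2\E f/2}.$$
\end{theorem}

We keep the idea of \cite{GV} that variables should be exposed in an adaptive order, but we use it within the entropy method. This yields an inequality for monotone functions whose right-hand side depends on their actual increments. We apply it to both $f+\sum c_ix_i$ and $f-\sum c_ix_i$. Where one of these has a large increment, the other has a small one, and this saves the factor $2$.

\subsection{Adaptive entropy analysis}

We write $\mu(h)$ for the mean of $h$ under $\mu$, and $\mu_G$ for the probability measure proportional to $e^G\mu$. Relative entropy is denoted by $D(\nu\|\mu)$, and by $\kl(q\|p)$ for Bernoulli laws with means $q$ and $p$. We use the chain rule and the variational inequality
\begin{equation}\label{eq:var}
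D(\nu\|\mu)\ge\nu(h)-\log\mu(e^h).
\end{equation}
Let $\Lambda_f(\lambda)=\log\mu(e^{\lambda(f-\mu(f))})$. Herbst's argument rests on the identities
\begin{equation}\label{eq:herbst}
D(\mu_{\lambda f}\|\mu)=\lambda\Lambda_f'(\lambda)-\Lambda_f(\lambda),\qquad
\Lambda_f(\lambda)=\lambda\int_0^\lambda D(\mu_{sf}\|\mu)\,\frac{ds}{s^2}.
\end{equation}
See \cite{BLM13} for these facts. Our first lemma says that relative entropy dominates the sum over any coordinates that move in the same direction.

\begin{lemma}\label{lem:sub}
Let $\mu$ satisfy negative regression, let $\nu$ have the same support, and put $p_i=\mu(X_i)$, $q_i=\nu(X_i)$. If $q_i>p_i$ for all $i\in I$, or $q_i<p_i$ for all $i\in I$, then $\sum_{i\in I}\kl(q_i\|p_i)\le D(\nu\|\mu)$. In particular, $\sum_{i=1}^n\kl(q_i\|p_i)\le2D(\nu\|\mu)$.
\end{lemma}

\begin{proof}
The numbers $a_i=\log\frac{q_i(1-p_i)}{p_i(1-q_i)}$, $i\in I$, have the same sign. By \eqref{eq:var} and \eqref{eq:prod},
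\[D(\nu\|\mu)\ge\sum_{i\in I}\big(a_iq_i-\log(1-p_i+p_ie^{a_i})\big)=\sum_{i\in I}\kl(q_i\|p_i).\qedhere\]
\end{proof}

The next lemma is the main tool. For independent variables, part (ii) is the modified log-Sobolev inequality used by Boucheron, Lugosi and Massart \cite{BLM00}.

\begin{lemma}\label{lem:ent}
Let $\mu$ satisfy negative regression, let $G$ be non-decreasing or non-increasing, and let $\nu=\mu_G$.
\begin{enumerate}
\item[(i)] Suppose that $\partial_iG$ lies between $0$ and $L_i$, where the $L_i$ are all positive or all negative. Then
$$D(\nu\|\mu)\le\frac18\sum_iL_i^2\,\nu(r_i),\qquad\text{where}\quad r_i(x)=\frac{e^{(1-2x_i)\partial_iG(x)}-1}{e^{(1-2x_i)L_i}-1}\in[0,1].$$
\item[(ii)] With $\varphi(s)=e^s-1-s$, we have $D(\nu\|\mu)\le\sum_i\nu\big(X_i\,\varphi(-\partial_iG)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_i\ge0$ be the function $L_i^2r_i/8$ in case (i), and $x_i\varphi(-\partial_iG)$ in case (ii). Let $A$ be the set of coordinates that are not constant under $\mu$, and let $p_i,q_i$ be as in Lemma~\ref{lem:sub}. Call $i\in A$ {\em aligned} if $q_i\ge p_i$ in the non-decreasing case, or $q_i\le p_i$ in the non-increasing case. We claim that
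\begin{equation}\label{eq:aligned}
\kl(q_i\|p_i)\le\nu(\kappa_i)\qquad\text{for every aligned }i.
\end{equation}

Assuming the claim, we prove $D:=D(\nu\|\mu)\le\sum_{j\in A}\nu(\kappa_j)$ by induction on $|A|$. The case $A=\emptyset$ is trivial. For any $i\in A$, the chain rule and the inductive hypothesis for the two measures $\mu(\cdot\mid X_i=b)$ give
\begin{equation}\label{eq:chain}
D\le\kl(q_i\|p_i)+\sum_{j\in A\setminus\{i\}}\nu(\kappa_j).
\end{equation}
If some $i$ is aligned, we are done by \eqref{eq:aligned}. This is always so when $|A|=1$. Otherwise $|A|\ge2$, and all coordinates in $A$ move in the same direction. Summing \eqref{eq:chain} over $i\in A$ and using Lemma~\ref{lem:sub}, we get
$$|A|\,D\le D+(|A|-1)\sum_{j\in A}\nu(\kappa_j),$$
which completes the induction. (Conditioning on an aligned coordinate is a device of Feder and Mihail \cite{FM}. Averaging over the exposed coordinate follows Lu and Yau \cite{LY}.)

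It remains to prove \eqref{eq:aligned}. Fix an aligned $i$ and drop it from $p,q,L,r$. Define $\theta$ by $e^\theta=\mu(e^G\mid X_i=1)/\mu(e^G\mid X_i=0)$. Then $q=q(\theta)$, where $q(s)=pe^s/(1-p+pe^s)$. If $G$ is non-decreasing, then $\theta\ge0$. Negative regression, applied to $e^{G(x^{i\to1})}$ and to $e^{G(x^{i\to0})}$, gives
\begin{equation}\label{eq:theta}
e^\theta\le\nu(e^{\partial_iG}\mid X_i=0),\qquad e^{-\theta}\ge\nu(e^{-\partial_iG}\mid X_i=1).
\end{equation}
If $G$ is non-increasing, then $\theta\le0$ and both inequalities are reversed.

For (i), put $\rho=(e^\theta-1)/(e^L-1)\ge0$. In either direction, \eqref{eq:theta} says that $\nu(r\mid X_i=0)\ge\rho$ and $\nu(r\mid X_i=1)\ge\rho e^{L-\theta}$. Hence $\rho\le1$ and
\begin{equation}\label{eq:r}
\nu(r)\ge\rho\,(1-q+qe^{L-\theta})=\rho\,\frac{1-p+pe^L}{1-p+pe^\theta}.
\end{equation}
The function $h(z)=pz\log z-(1-p+pz)\log(1-p+pz)$ is convex and vanishes at $1$. Moreover,
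$$\frac{h(e^s)}{1-p+pe^s}=\kl(q(s)\|p)=\int_0^su\,q(u)(1-q(u))\,du\le\frac{s^2}8.$$
Since $e^\theta=(1-\rho)+\rho e^L$, we obtain $h(e^\theta)\le\rho\,h(e^L)\le\rho(1-p+pe^L)L^2/8$. Dividing by $1-p+pe^\theta$ and using \eqref{eq:r} gives \eqref{eq:aligned}.

For (ii), let $\psi(z)=z-1-\log z$, which is convex with its minimum at $1$. We have
$$\kl(q\|p)=q\theta+\log(1-q+qe^{-\theta})\le q\,\psi(e^{-\theta}).$$
By \eqref{eq:theta}, $e^{-\theta}$ lies between $1$ and $z=\nu(e^{-\partial_iG}\mid X_i=1)$. Therefore $\psi(e^{-\theta})\le\psi(z)\le\nu(\varphi(-\partial_iG)\mid X_i=1)$, where the last step is Jensen's inequality. This gives \eqref{eq:aligned}.
\end{proof}

Using only $r_i\le1$, part (i) and \eqref{eq:herbst} recover McDiarmid's bound for monotone functions:
\begin{equation}\label{eq:mono}
\Lambda_g(\lambda)\le\frac{\lambda^2}8\sum_ib_i^2\qquad\text{for $\lambda\ge0$, if $g$ is monotone and $|\partial_ig|\le b_i$.}
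\end{equation}
Part (ii) gives Theorem~\ref{thm:SB} by the argument of \cite{BLM00}.

\begin{proof}[Proof of Theorem~\ref{thm:SB}]
Let $K(\lambda)=\log\E e^{\lambda f}$. By convexity, $\varphi(-\lambda s)\le s\varphi(-\lambda)$ for $s\in[0,1]$. So Lemma~\ref{lem:ent}(ii) with $G=\lambda f$ gives $\lambda K'-K\le\varphi(-\lambda)K'$, that is, $(1-e^{-\lambda})K'\le K$. Thus $K(\lambda)/(e^\lambda-1)$ is non-increasing on each side of $0$, and its limit at $0$ is $\E f$. This proves $K(\lambda)\le(e^\lambda-1)\E f$. For the tails, apply Markov's inequality with $\lambda=\log(1+\delta)$ and with $\lambda=-\delta$.
\end{proof}

\subsection{Removing monotonicity}

A Lipschitz tilt of $\mu$ is a monotone tilt of a linearly reweighted $\mu$. If the reweighting preserves negative regression, Lemma~\ref{lem:ent} applies directly. In general, we simulate the reweighting by revealing a few zeros at random. This is the mechanism of the field dynamics \cite{CFYZ} and of negative-fields localization \cite{CE}.

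\begin{lemma}\label{lem:lip}
Let $\mu$ satisfy negative regression and let $|\partial_iF|\le w_i$, where $w_i>0$. Put $W(x)=\sum w_ix_i$ and $\sigma^2=\sum w_i^2$.
\begin{enumerate}
\item[(i)] If $\mu_W$ and $\mu_{-W}$ satisfy negative regression, then $D(\mu_F\|\mu)\le\sigma^2/4$.
\item[(ii)] If $\max w_i\le\epsilon\le1$, then $D(\mu_F\|\mu)\le\big(\frac14+9\epsilon\log\frac2\epsilon\big)\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\mu_F$ and $D=D(\nu\|\mu)$. The functions $F\pm W$ satisfy the hypothesis of Lemma~\ref{lem:ent}(i) with $L_i=\pm2w_i$. Let $r_i^\pm$ be the corresponding ratios, and let $\cE^\pm=\frac12\sum w_i^2r_i^\pm$. With $a=(1-2x_i)(\partial_iF+w_i)$ and $b=2(1-2x_i)w_i$, we have
\begin{equation}\label{eq:sum}
r_i^++r_i^-=\frac{e^a-1}{e^b-1}+\frac{e^{a-b}-1}{e^{-b}-1}=1,\qquad\text{so}\qquad\cE^++\cE^-=\frac{\sigma^2}2.
\end{equation}

For (i), note that $\nu=(\mu_{-W})_{F+W}=(\mu_W)_{F-W}$. By Cauchy--Schwarz and Lemma~\ref{lem:ent}(i),
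$$2D\le2D+\log\big(\mu(e^W)\mu(e^{-W})\big)=D(\nu\|\mu_{-W})+D(\nu\|\mu_W)\le\nu(\cE^+)+\nu(\cE^-)=\frac{\sigma^2}2.$$

For (ii), subtract a constant from $W$ so that $\mu(W)=0$. Draw $Y\sim\nu$ and give coordinate $i$ an independent exponential clock of rate $w_i$. For $u\in[0,1]$, let $T_u$ be the set of $i$ such that $Y_i=0$ and the clock of $i$ has rung by time $u$. If $x_T=0$, then
$$\Pr[T_u=T\mid Y=x]=\prod_{i\in T}(1-e^{-uw_i})\prod_{i\notin T}e^{-uw_i(1-x_i)},$$
which is proportional to $e^{uW(x)}$ as a function of $x$. So the law of $Y$ given $T_u=T$ is $\nu_u^T:=(\mu^T)_{F+uW}$, where $\mu^T=\mu(\cdot\mid X_T=0)$ satisfies negative regression. Define
$$\Psi(u)=\E\,D(\nu_u^{T_u}\|\mu^{T_u}),\qquad R(u)=\E\,\mu^{T_u}(W),\qquad J(u)=D+u\,\nu(W)-\Psi(u).$$
Then $J(0)=0$. Since $F+W$ is monotone, Lemma~\ref{lem:ent}(i) gives $\Psi(1)\le\E\,\nu_1^{T_1}(\cE^+)=\nu(\cE^+)$. Hence
\begin{equation}\label{eq:end}
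D+\nu(W)\le\nu(\cE^+)+J(1).
\end{equation}
We bound $J(1)$ using three estimates.

{\em First, $\Psi(u)\le2\sigma^2$.} The function $H=F+uW$ is a convex combination of $F+W$ and $F-W$. By H\"older's inequality and \eqref{eq:mono}, we have $\Lambda_H(2)\le2\sigma^2$ under $\mu^T$. As $\Lambda_H$ is convex and non-negative, $D(\nu_u^T\|\mu^T)=\Lambda_H'(1)-\Lambda_H(1)\le\Lambda_H(2)$.

{\em Second, $J'(u)\le R(u)+4\epsilon\sigma^2$.} Let $Z_u(T)=\mu^T(e^{F+uW})$, so that $\Psi(u)=\nu(F+uW)-\E\log Z_u(T_u)$. The derivative of $\log Z_u(T)$ in $u$ is $\nu_u^T(W)$, which averages to $\nu(W)$. Put $z_i=\nu_u^T(X_i=0)$ and $y_i=\mu^T(X_i=0)$. Given $T_u=T$, a coordinate $i\notin T$ is added at rate $w_iz_i$, and this multiplies $Z_u$ by $z_i/y_i$. For $i\in T$ we have $z_i=y_i=1$. Therefore, omitting terms with $z_i=y_i=0$,
$$-\Psi'(u)=\E\sum_iw_iz_i\log\frac{z_i}{y_i}\le\E\sum_iw_i\big(\kl(z_i\|y_i)+z_i-y_i\big)\le2\epsilon\Psi(u)+R(u)-\nu(W).$$
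The first inequality uses $(1-z)\log\frac{1-z}{1-y}\ge y-z$, and the second uses Lemma~\ref{lem:sub}. Now apply the first estimate.

{\em Third, $(u+\epsilon)R(u)\le J(u)+\epsilon^2\sigma^2/8$.} Fix $u$ and let $P$ be the law of $T_u$. Let $Q$ be its law when $Y$ is drawn from $\mu_{-uW}$ instead. In that experiment, the law of $Y$ given $T_u=T$ is $\mu^T$. The chain rule for the pair $(Y,T_u)$ gives $D(\nu\|\mu_{-uW})=D(P\|Q)+\Psi(u)$, or equivalently
$$J(u)=D(P\|Q)-\log\mu(e^{-uW}).$$
Apply \eqref{eq:var} to the function $T\mapsto(u+\epsilon)\mu^T(W)$, and then Jensen's inequality:
$$D(P\|Q)\ge(u+\epsilon)R(u)-\log\mu_{-uW}(e^{(u+\epsilon)W})=(u+\epsilon)R(u)-\log\frac{\mu(e^{\epsilon W})}{\mu(e^{-uW})}.$$
The estimate follows, because $\log\mu(e^{\epsilon W})\le\epsilon^2\sigma^2/8$ by \eqref{eq:mono}.

The second and third estimates give
$$\frac{d}{du}\,\frac{J(u)+\epsilon^2\sigma^2/8}{u+\epsilon}\le\frac{4\epsilon\sigma^2}{u+\epsilon}.$$
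Integrating over $[0,1]$, we find $J(1)\le(1+\epsilon)\,\epsilon\sigma^2\big(\frac18+4\log\frac{1+\epsilon}\epsilon\big)\le9\epsilon\sigma^2\log\frac2\epsilon$. So \eqref{eq:end}, together with the same inequality for the complemented coordinates, yields
$$D\pm\nu(W)\le\nu(\cE^\pm)+9\epsilon\sigma^2\log\frac2\epsilon.$$
Average these two inequalities and use \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NR}]
Apply Lemma~\ref{lem:lip} with $F=sf$ and $w_i=sc_i$. Under either hypothesis of (c), part (i) applies for all $s>0$. Then \eqref{eq:herbst} gives $\Lambda_f(\lambda)\le\lambda^2V/4$, and Markov's inequality with $\lambda=2t/V$ proves (c).

In general, part (ii) with $\epsilon=s$ gives, for $0<\lambda\le1$,
$$\Lambda_f(\lambda)\le\lambda V\int_0^\lambda\Big(\frac14+9s\log\frac2s\Big)ds\le\frac{\lambda^2V}4+\frac92\lambda^3V\log\frac4\lambda.$$
Markov's inequality with $\lambda=2\delta$ proves (b). Dividing by $\lambda^2$ and letting $\lambda\to0$ proves (a). For the lower tails, replace $f$ by $-f$.
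\end{proof}

\section{No concentration under negative association}
\label{sec:NA}

\begin{theorem}\label{thm:NA}
There is a constant $\gamma>0$ such that for every sufficiently large $n$, there are negatively associated $\{0,1\}$ random variables $X_1,\ldots,X_n$ and a non-decreasing $1$-Lipschitz function $f$ with
$$\Pr[f(X)\ge\E f+\gamma n]\ge\tfrac12-e^{-\gamma n},\qquad\Pr[f(X)\le\E f-\gamma n]\ge\tfrac12-e^{-\gamma n}.$$
In particular, $\Var[f(X)]=\Omega(n^2)$.
\end{theorem}

We construct negatively associated measures $\mu^s$ indexed by a secret $s$. However the coordinates are split in two, the law of one part does not depend on $s$. This makes every mixture of the $\mu^s$ negatively associated. Yet a Lipschitz function of all the coordinates separates two of these measures by $\Omega(n)$. The way we hide $s$ draws on coset coding \cite{OW} and intersecting codes \cite{CL}.

In this section bits take values $\pm1$, and $\sgn0=1$. The Lipschitz condition still refers to changing one coordinate.

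\subsection{Two tools}

The first tool extends the fact that negatively correlated Gaussians are negatively associated \cite{JP}.

\begin{lemma}\label{lem:gauss}
Let $\omega$ be a centered Gaussian vector with covariance matrix $C$. Let $(F_v)$ be finitely many smooth functions with bounded gradients such that
$$\Gamma_{uv}:=\nabla F_u(x)^TC\,\nabla F_v(y)\le0\qquad\text{for all $u\ne v$ and all $x,y$.}$$
Then the bits $\sgn F_v(\omega)$ are negatively associated.
\end{lemma}

\begin{proof}
For smooth $G,H$ with bounded gradients, the Gaussian covariance identity (see \cite{HPS}) states that
$$\Cov[G(\omega),H(\omega)]=\int_0^1\E\big[\nabla G(\omega)^TC\,\nabla H(\rho\omega+\sqrt{1-\rho^2}\,\omega')\big]\,d\rho,$$
where $\omega'$ is an independent copy of $\omega$. Let $g,h$ be non-decreasing functions of disjoint sets $I,J$ of bits. Their multilinear extensions are non-decreasing on the solid cubes. Obtain $G,H$ by substituting $\tanh(NF_v+\sqrt N)$ for bit $v$. The integrand is then a non-negative combination of the $\Gamma_{uv}$ with $u\in I$, $v\in J$, so $\Cov[G,H]\le0$. Let $N\to\infty$.
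\end{proof}

The second tool is a sparse set system. We identify subsets of $[m]$ with vectors in $\mathbb F_2^m$, and we regard members of different families as distinct.

\begin{lemma}\label{lem:sets}
There is an integer $d\ge6$ such that for every large $m$ divisible by $6$, there are families $\cK$ (keys) and $\cP$ (pads) of subsets of $[m]$ with the following properties.
\begin{enumerate}
\item[(i)] There are $m/2$ keys, each of size $6$. Every pad has size $1$ or $2$, and every singleton is a pad. Every point lies in at most $d$ members of $\cK\cup\cP$.
\item[(ii)] For every partition $\cP=\cP_1\cup\cP_2$, at least one of $\cK\cup\cP_1$ and $\cK\cup\cP_2$ spans $\mathbb F_2^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gallager \cite[Chapter 2]{Gal} proved the following for some $\delta>0$ and all large $m$ divisible by $6$. There is an $(m/2)\times m$ binary matrix, with six ones per row and three per column, whose kernel contains no nonzero vector of weight below $\delta m$. Let $\cK$ consist of its rows.

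Next, choose $\Delta=\lceil2/\delta^2\rceil$ independent uniform permutations $\pi$ of $[m]$, and join $a$ to $\pi(a)$ whenever they differ. Two given disjoint sets of size at least $\delta m$ have no edge between them with probability at most $(1-\delta)^{\delta m\Delta}\le e^{-2m}$. There are at most $4^m$ such pairs. So some graph of maximum degree at most $2\Delta$ has an edge between every such pair. Let $\cP$ consist of its edges and all singletons. Then (i) holds with $d=2\Delta+4$.

If (ii) fails, there are nonempty sets $A_1,A_2$ such that $A_j$ meets every member of $\cK\cup\cP_j$ in an even number of points. By the choice of $\cK$, both have size at least $\delta m$. Some pad meets each of them in exactly one point: a singleton if they intersect, and an edge if they do not. This pad lies in neither $\cP_1$ nor $\cP_2$, a contradiction.
\end{proof}

\subsection{The construction}

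We use positive constants $R,\beta,k,Q,M$, chosen in this order and independent of $m$. Here $k$ is an odd integer and $M$ is an integer. Fix $R$ large and $\beta$ small so that, for independent standard Gaussians $\xi_i$,
\begin{equation}\label{eq:Rbeta}
\Pr\Big[\prod_{i=1}^d|\tanh(R\xi_i)|<\frac12\Big]\le\frac1{400},\qquad
\Pr[\sgn(\xi_1+\beta\xi_2)\ne\sgn\xi_1]\le\frac1{400d}.
\end{equation}
Each of $k,Q,M$ is taken sufficiently large in terms of the earlier constants. Put $\tau=100/(k\sqrt M)$.

For every $a\in[m]$, take a set $U_a$ of $kM$ new coordinates, divided into $M$ {\em blocks} of size $k$. The full set of coordinates is $\cV=\cP\cup\bigcup_aU_a$, so $m\le|\cV|\le(d+kM)m$. Keys are not coordinates. Write $a\sim b$ if some key or pad contains both $a$ and $b$. Then $a\sim a$, and each $a$ is related to at most $d^2$ points.

Let $A$ be the symmetric $\cV\times\cV$ matrix whose only nonzero entries are
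$$A_{uv}=A_{vu}=\begin{cases}
1/(4k)&\text{if $u\ne v$ lie in the same block,}\\
1/(4d^2kM)&\text{if $u\in U_a$ and $v\in U_b$ lie in different blocks, and $a\sim b$,}\\
1/(4d\sqrt{kM})&\text{if $u$ is a pad, $v\in U_a$, and $a\in u$.}
\end{cases}$$
Each case contributes a matrix of operator norm at most $1/4$. For the first two, bound the row sums. The third is supported on a bipartite graph with degrees at most $2kM$ and $d$, whose adjacency matrix has norm at most $\sqrt{2dkM}$. Thus $\Sigma=\mathrm{Id}-A$ is positive definite.

Let $Z=(Z_v)_{v\in\cV}$ be centered Gaussian with covariance $\Sigma$. Let $\eta=(\eta_e)_{e\in\cK\cup\cP}$ be a standard Gaussian vector independent of $Z$. For a secret $s\in\{\pm1\}^m$, a point $a\in[m]$, and a coordinate $v$ in a block $B$, put
$$\ell_a=s_a\prod_{e\in\cK\cup\cP:\ a\in e}\tanh(R\eta_e),\qquad\psi_v=\prod_{u\in B\setminus\{v\}}\tanh(QZ_u).$$
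Define
$$F_e=\eta_e+\beta Z_e\quad(e\in\cP),\qquad F_v=Z_v+\tau\ell_a\psi_v\quad(v\in U_a).$$
Let $\mu^s$ be the law of the bits $X_v=\sgn F_v$, $v\in\cV$.

Informally, each coordinate of a block is pushed slightly so that the parity of the block agrees with $\sgn\ell_a$. The $k$ pushes add up in the parity, so each can be small enough for the negative correlations of $Z$ to outweigh it.

\begin{lemma}\label{lem:mix}
Every mixture of the measures $\mu^s$ is negatively associated.
\end{lemma}

\begin{proof}
First fix $s$. We apply Lemma~\ref{lem:gauss} to $\omega=(\eta,Z)$. Let $v$ lie in a block $B\subset U_a$. The gradient of $F_v$ in $\eta$ has entries of size at most $\tau R$, and it is supported on the at most $d$ sets containing $a$. The gradient in $Z$ is the $v$-th unit vector plus a vector supported on $B$, of $\ell_1$-norm at most $\zeta:=\tau kQ=100Q/\sqrt M$. We may assume $\zeta\le1/2$. There are four cases.
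\begin{itemize}
\item If $u,v$ are distinct pads, then $\Gamma_{uv}=0$.
\item Let $u$ be a pad and $v\in U_a$. If $a\notin u$, then $\Gamma_{uv}=0$. Otherwise, for large $k$,
$$\Gamma_{uv}\le\tau R-\frac{\beta(1-\zeta)}{4d\sqrt{kM}}\le\frac1{\sqrt M}\Big(\frac{100R}k-\frac\beta{8d\sqrt k}\Big)<0.$$
\item Let $u\in U_a$ and $v\in U_b$ lie in different blocks. If $a\not\sim b$, then $\Gamma_{uv}=0$. Otherwise $\Sigma$ is constant between the two blocks, and for large $k$,
$$\Gamma_{uv}\le d\tau^2R^2-\frac{(1-\zeta)^2}{4d^2kM}\le\frac1M\Big(\frac{10^4dR^2}{k^2}-\frac1{16d^2k}\Big)<0.$$
\item If $u\ne v$ lie in the same block, then $\Gamma_{uv}\le d\tau^2R^2-\frac1{4k}+2\zeta+\zeta^2$. This is negative for large $M$.
\end{itemize}
The requirements on $k$ involve only $d,R,\beta$, as our order of choices demands. So each $\mu^s$ is negatively associated.

Now let $\cV=I\cup J$ be a partition. By Lemma~\ref{lem:sets}, we may assume that $\cK\cup(\cP\cap I)$ spans $\mathbb F_2^m$. Given secrets $s,s'$, choose a subfamily whose sum modulo $2$ is $\{a:s_a\ne s'_a\}$, and negate $\eta_e$ for every $e$ in it. This preserves the law of $(\eta,Z)$. It has the same effect on every $\ell_a$ as replacing $s$ by $s'$, and it leaves $F_e$ unchanged for $e\in\cP\cap J$. Hence the law of $X_J$ does not depend on $s$.

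Finally, let $s$ be random, and let $g=g(X_I)$ and $h=h(X_J)$ be non-decreasing. Then
$$\Cov[g,h]=\E\,\Cov[g,h\mid s]+\Cov\big[\E[g\mid s],\E[h\mid s]\big].$$
The first term is at most $0$. The second vanishes, because $\E[h\mid s]$ is constant.
\end{proof}

\subsection{Reading the secret}

For a block $B$, let $\chi_B(x)=\prod_{v\in B}x_v$. Define
$$\hat y_a(x)=\sgn\Big(\sum_{B\subset U_a}\chi_B(x)\Big)\prod_{e\in\cP:\ a\in e}x_e,\qquad
y_a=s_a\prod_{e\in\cK:\ a\in e}\sgn\eta_e.$$

\begin{lemma}\label{lem:decode}
For every $s$, with probability $1-e^{-\Omega(m)}$, the vectors $\hat y(X)$ and $y$ differ in at most $m/50$ places.
\end{lemma}

\begin{proof}
Fix $a$ and condition on $\eta$. For a block $B\subset U_a$, the mean of $\chi_B(X)$ is $\Pi(\tau\ell_a)$, where
$$\Pi(z)=\E\prod_{v\in B}\sgn(Z_v+z\psi_v).$$
This function depends only on $k$ and $Q$. Since $k$ is odd, the symmetry $Z\mapsto-Z$ shows that $\Pi$ is odd.

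Let $z\downarrow0$. Outside an event of probability $O(z^2)$, at most one $v\in B$ has $|Z_v|\le z$. The product then differs from $\prod\sgn Z_v$ exactly when some $Z_v$ lies between $0$ and $-z\psi_v$, up to a null set. In that case it changes from $-1$ to $+1$, because $\sgn\psi_v$ is the product of the other signs. Now $\psi_v$ does not involve $Z_v$, and the density of $Z_v$ given the rest of the block is continuous and uniformly bounded. By dominated convergence,
$$\Pi'(0)=\frac{2k}{\sqrt{2\pi}}\;\E\big[\,|\psi_v|\;\big|\;Z_v=0\big].$$
As $Q\to\infty$ the expectation tends to $1$, so $\Pi'(0)>k/2$ for large $Q$. For large $M$ we then have $\Pi(z)/z\ge k/2$ whenever $0<|z|\le\tau$. Thus, if $|\ell_a|\ge1/2$, the mean of $\sum_{B\subset U_a}\chi_B$ has the sign of $\ell_a$ and absolute value at least $Mk\tau/4=25\sqrt M$.

Next we bound the variance of this sum. For distinct blocks $B,B'\subset U_a$, let $S,S'$ be the sums of $Z$ over them. Both have variance at least $3k/4$, and their covariance is $-k/(4d^2M)$. So their correlation $\rho$ satisfies $|\rho|\le1/M$. The Gaussian vectors $(Z_v-S/k)_{v\in B}$, $(Z_v-S'/k)_{v\in B'}$ and $(S,S')$ are mutually uncorrelated, hence independent. Integrating out the first two gives $\Cov[\chi_B,\chi_{B'}]=\Cov[\phi(S),\phi(S')]$ for a function $\phi$ with $|\phi|\le1$. Gebelein's inequality \cite{Geb} states that functions of two jointly Gaussian variables with correlation $\rho$ have correlation at most $|\rho|$ in absolute value. So this covariance is at most $1/M$, and the sum has variance at most $2M$.

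By Chebyshev's inequality, if $|\ell_a|\ge1/2$, the sum has the sign of $\ell_a$ except with probability $2/625$. If it does, and if $X_e=\sgn\eta_e$ for all pads $e\ni a$, then $\hat y_a=y_a$. Averaging over $\eta$ and using \eqref{eq:Rbeta},
$$\Pr[\hat y_a\ne y_a]\le\frac2{625}+\frac1{400}+\frac1{400}<\frac1{100}.$$

This event depends only on the Gaussians indexed by $U_a$ and by the sets containing $a$. For $a\not\sim b$, these collections are uncorrelated. So $[m]$ splits into at most $d^2$ classes, within each of which the events are independent. By Hoeffding's inequality, the number of errors in a class exceeds its mean by more than $m/(100d^2)$ with probability $e^{-\Omega(m)}$. A union bound over the classes finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NA}]
The vectors $(\prod_{e\in\cK:\,a\in e}b_e)_{a\in[m]}$, for $b\in\{\pm1\}^{\cK}$, form a subgroup $\cC$ of $\{\pm1\}^m$ of size at most $2^{m/2}$. A Hamming ball of radius $m/10$ has at most $2^{0.47m}$ points. So there is a secret $s^*$ with $\dist(s^*,\cC)>m/10$. Let $X$ have law $\frac12(\mu^{\bf1}+\mu^{s^*})$, where ${\bf1}$ is the all-ones secret. It is negatively associated by Lemma~\ref{lem:mix}.

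Let $f_0(x)$ be $\frac12\dist(\hat y(x),\cC)$, truncated to the interval $[0.01m,0.04m]$. One coordinate of $x$ affects at most two coordinates of $\hat y(x)$, so $f_0$ is $1$-Lipschitz. Since $y$ lies in the coset $s\,\cC$, we have $\dist(y,\cC)=\dist(s,\cC)$. By Lemma~\ref{lem:decode}, $f_0=0.01m$ under $\mu^{\bf1}$ and $f_0=0.04m$ under $\mu^{s^*}$, each with probability $1-e^{-\Omega(m)}$. In particular, $\E f_0=0.025m+o(1)$.

Let $N(x)$ count the coordinates equal to $+1$, and put $f=(f_0+N)/2$. This function is non-decreasing and $1$-Lipschitz. Hoeffding's inequality holds for sums of negatively associated bits \cite{DR}, so $|N-\E N|\le0.001m$ with probability $1-e^{-\Omega(m)}$. Therefore each of the events $f\ge\E f+0.006m$ and $f\le\E f-0.006m$ has probability at least $\frac12-e^{-\Omega(m)}$.

Given $n$, take the largest multiple $m$ of $6$ with $(d+kM)m\le n$. Add independent bits, which $f$ ignores, to reach $n$ coordinates, and relabel $-1$ as $0$. Since $m=\Theta(n)$, the theorem follows.
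\end{proof}

\section{Discussion and conclusion}
\label{sec:end}

\paragraph{The role of conditioning.}
Negative association only compares the two sides of a partition, so it cannot detect information that is always hidden from one side. Negative regression passes to conditional measures, and our entropy argument uses this at every step. Theorems~\ref{thm:NR} and~\ref{thm:NA} measure the difference: the largest possible variance of a $1$-Lipschitz function is $n/2$ under negative regression (for even $n$), and $\Theta(n^2)$ under negative association.

\paragraph{Deviations of linear size.}
For a general measure with negative regression, we have not removed the error term from Theorem~\ref{thm:NR}(b). With our unoptimized constant, that bound improves on \cite{GV} for $t\le n/500$. It remains open whether $e^{-t^2/n}$ holds for every $t$ without the hypotheses of part (c).

\end{document}
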